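# An elementary proof of the difference equations for average entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wei, Wei and Forrester derived difference equations in the dimension for the real spectral moments of the Hilbert–Schmidt, Bures–Hall and Muttalib–Borodin ensembles, using three different Toda-type lattices. We prove all three equations by one short argument. The moments are explicit finite sums, and the difference equations come from a two-term partial fraction identity applied term by term. The only other inputs are the Vandermonde determinant and Euler's gamma and beta integrals. The argument also covers the θ-deformed Bures–Hall ensemble, which those authors left open.

## 1. Introduction

Fix $\varepsilon\in\{0,1\}$, $\theta>0$ and $a_1>0$, and put $a_j=a_1+(j-1)\theta$. Let $\mathbb E_m$ and $\operatorname{Cov}_m$ refer to the probability density on $(0,\infty)^m$ proportional to

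$$
\prod_{i<j}\frac{(x_j-x_i)(x_j^\theta-x_i^\theta)}{(x_j+x_i)^\varepsilon}\;\prod_{i=1}^m x_i^{a_1-1}e^{-x_i}. \tag{1}
$$

This family contains the following ensembles.

| Ensemble | $\varepsilon$ | $\theta$ | $a_1$ |
|---|---|---|---|
| Hilbert–Schmidt (HS) | $0$ | $1$ | $\alpha+1$ |
| Bures–Hall (BH) | $1$ | $1$ | $\alpha+\frac12$ |
| Muttalib–Borodin (MB) | $0$ | any | $\alpha+1$ |
| θ-deformed Bures–Hall [4] | $1$ | any | any |

Write

$$
R_s=\sum_{i=1}^m x_i^s,\qquad M_m=M_m(s)=\mathbb E_m[R_s],\qquad M_0=0,
$$

and $\delta^2M_m=M_{m+1}-2M_m+M_{m-1}$. For real $s$ and $m\ge1$, the moment $M_m(s)$ is finite exactly when $s>-a_1$.

### Known results and proofs

The main results of Huang, Wei, Wei and Forrester [1, Propositions 1–3] are the three equations

$$
\delta^2M_m=\frac{s(s+1)}{m(m+\alpha)}\,M_m, \tag{HS}
$$

$$
\delta^2M_m+\frac{s}{2(m+\alpha)}(M_{m+1}-M_{m-1})=\frac{2s(s+1)}{m(m+2\alpha)}\,M_m, \tag{BH}
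$$

$$
\frac{\theta m\,\Gamma(\alpha+1+\theta m)}{\Gamma(\alpha+1+\theta(m-1))}\,\delta^2M_m=(s+\theta)\operatorname{Cov}_m(R_s,R_\theta), \tag{MB}
$$

each for the corresponding ensemble, with $\alpha\ge0$ and real $s$.

Their proofs deform the normalization integral into a tau function and linearize a nonlinear lattice equation.

- For (HS) and (MB) they use Andréief's formula, quoted normalization constants, and the one- and two-dimensional Toda equations. The latter is derived from the Desnanot–Jacobi identity.
- For (BH) they use Schur's Pfaffian identity and de Bruijn's formulas in even and odd dimension. They then quote the B-Toda equation for the resulting Pfaffians.

Equation (HS) was obtained earlier by Cunden, Mezzadri, O'Connell and Simm [2], who identified the moments with hypergeometric orthogonal polynomials. I know of no proof of (BH) or (MB) other than those in [1]. A different Bures–Hall recurrence, in $s$ rather than $m$, was proved in [3] using Cauchy–Laguerre biorthogonal kernels.

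### What is new

**Theorem.** *For every ensemble (1), every $m\ge1$ and every real $s>-a_1$,*

$$
\delta^2M_m+\frac{\varepsilon s}{a_m+a_{m+1}}\,(M_{m+1}-M_{m-1})=\frac{s+\theta}{\theta}\cdot\frac{\operatorname{Cov}_m(R_s,R_\theta)}{M_m(\theta)}, \tag{2}
$$

*where*

$$
M_m(\theta)=m\,\frac{\Gamma(a_{m+1})}{\Gamma(a_m)}\left(\frac{a_1+a_m}{2a_m}\right)^{\varepsilon}. \tag{3}
$$

*Moreover, $\operatorname{Cov}_m(R_s,R_1)=sM_m(s)$.*

For $\varepsilon=0$, equations (2) and (3) are exactly (MB). For the Hilbert–Schmidt ensemble, (3) gives $M_m(1)=m(m+\alpha)$, so (2) is (HS). For the Bures–Hall ensemble, $M_m(1)=m(m+2\alpha)/2$ and $a_m+a_{m+1}=2(m+\alpha)$, so (2) is (BH).

The main contribution is the proof, which is contained in Section 2. It treats the three ensembles together and quotes no result about them, not even their normalization constants. It uses no tau function, lattice equation, Pfaffian, Desnanot–Jacobi identity or orthogonal polynomial.

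The case $\varepsilon=1$, $\theta\ne1$ appears to be new as a statement. It is the relation asked for in [1, Remark 2].

Section 3 recovers the entropy and purity formulas of [1, Corollaries 1–3]. The supplementary recurrences in $s$ in [1, Section 3] and the conjecture on higher cumulants in [1, Section 4] are not treated here.

### Credit for the ingredients

Replacing a determinant by its diagonal term under an integral is the standard step behind Andréief's formula. The evaluation in Lemma 1 is not new. For $\varepsilon=0$ see [5, Corollary 2.3], and for $\varepsilon=1$ it also follows from Schur's Pfaffian identity. We prove both cases directly.

Computing power sums by shifting exponents is familiar from work on products of random matrices [7, 8]. Sohail and Wei [6] used such shifts for the Bogoliubov–Kubo–Mori ensemble. They also proposed deriving the other mean entropy formulas from the densities alone.

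## 2. Proof of the theorem

Put

$$
V(x_1,\dots,x_m)=\prod_{i<j}\frac{x_j-x_i}{(x_j+x_i)^\varepsilon},
$$

with empty products equal to $1$. This function is antisymmetric. For a list $p=(p_1,\dots,p_m)$ of positive numbers, define

$$
I_p[F]=\int_{(0,\infty)^m}F(x)\,V(x)\prod_{j=1}^m x_j^{p_j-1}e^{-x_j}\,dx.
$$

Since $|V|$ is bounded by a polynomial, all integrals in this section converge absolutely.

### Step 1. A finite sum

**Lemma 1.** $I_p[1]=V(p)\prod_j\Gamma(p_j)$.

*Proof.* Let $X_1,\dots,X_m$ be independent gamma variables with shapes $p_1,\dots,p_m$ and scale $1$. The claim is that $\mathbb E\,V(X)=V(p)$.

Suppose $\varepsilon=0$, so that $V(X)=\det(X_j^{k-1})_{j,k}$. The rows are independent, and $\mathbb E X_j^{k}=p_j(p_j+1)\cdots(p_j+k-1)$ is a monic polynomial of degree $k$ in $p_j$. Column operations give $\mathbb E\,V(X)=\det(p_j^{k-1})_{j,k}=V(p)$.

Suppose $\varepsilon=1$. For distinct $x_j$, partial fractions in $x_m$ give

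$$
\prod_{j<m}\frac{x_m-x_j}{x_m+x_j}=1-\sum_{j<m}\frac{2x_j}{x_j+x_m}\prod_{i<m,\ i\ne j}\frac{x_j+x_i}{x_j-x_i}.
$$

Multiply by $V(x_1,\dots,x_{m-1})$. With a hat denoting omission, we get

$$
V(x)=V(x_1,\dots,x_{m-1})+\sum_{j<m}(-1)^{m-j}\frac{2x_j}{x_j+x_m}\,V(x_1,\dots,\widehat{x_j},\dots,x_{m-1}). \tag{4}
$$

By continuity this holds for all positive $x$.

At $x=X$, the two factors in each summand of (4) are independent. The beta variable $X_j/(X_j+X_m)$ has mean $p_j/(p_j+p_m)$. By induction on $m$, the expectation of the right side is therefore its value at $x=p$, which is $V(p)$. ∎

Now fix $s>-a_1$, and let the entries of $p$ be distinct and at least $a_1$. Multiplying the integrand by $x_j^s$ replaces $p_j$ by $p_j+s$. Lemma 1 therefore gives

$$
\mu(p):=\frac{I_p[R_s]}{I_p[1]}=\sum_{z\in p}\frac{\Gamma(z+s)}{\Gamma(z)}\prod_{a\in p,\ a\ne z}f_a(z), \tag{5}
$$

where

$$
f_a(z)=\frac{z+s-a}{z-a}\left(\frac{z+a}{z+s+a}\right)^{\varepsilon}.
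$$

We set $\mu(\varnothing)=0$.

### Step 2. Appending two exponents

**Lemma 2.** *Let $A$ be a list, and let $(A,b,c)$ have distinct entries, all at least $a_1$. Then*

$$
\mu(A,b,c)-\mu(A)=f_c(b)\,\bigl[\mu(A,b)-\mu(A)\bigr]+f_b(c)\,\bigl[\mu(A,c)-\mu(A)\bigr]. \tag{6}
$$

*Proof.* Put $G(z)=\frac{\Gamma(z+s)}{\Gamma(z)}\prod_{a\in A,\,a\ne z}f_a(z)$. By (5),

$$
\begin{aligned}
\mu(A,b)-\mu(A)&=G(b)+\sum_{z\in A}G(z)\,[f_b(z)-1],\\
\mu(A,b,c)-\mu(A)&=f_c(b)G(b)+f_b(c)G(c)+\sum_{z\in A}G(z)\,[f_b(z)f_c(z)-1],
\end{aligned}
$$

and the first line also holds with $c$ in place of $b$. The terms containing $G(b)$ and $G(c)$ agree on the two sides of (6). Writing $h_a=f_a-1$, the terms for $z\in A$ agree provided that

$$
h_b(z)h_c(z)=h_c(b)\,h_b(z)+h_b(c)\,h_c(z). \tag{7}
$$

Let $u_z=z(z+s)^\varepsilon$. Then $u_z-u_a=(z-a)(z+s+a)^\varepsilon$, which is nonzero for distinct $z,a\ge a_1$, and

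$$
h_a(z)=\frac{s\,(2a)^\varepsilon}{u_z-u_a}.
$$

So (7) is $s^2(4bc)^\varepsilon$ times the partial fraction identity

$$
\frac1{(u_z-u_b)(u_z-u_c)}=\frac1{(u_b-u_c)(u_z-u_b)}+\frac1{(u_c-u_b)(u_z-u_c)}.\qquad∎
$$

### Step 3. Identifying the four terms

Take $A=(a_1,\dots,a_{m-1})$, $b=a_m$ and $c=a_{m+1}$.

By the Vandermonde formula, (1) equals $V(x)\det(x_i^{a_j-1})\,e^{-R_1}$. Since $V$ is antisymmetric, all $m!$ terms of the determinant contribute equally to the integral of a symmetric function $F$. Thus $\mathbb E_m[F]=I_{A,b}[F]/I_{A,b}[1]$. The same holds in every dimension, so

$$
\mu(A)=M_{m-1},\qquad \mu(A,b)=M_m,\qquad \mu(A,b,c)=M_{m+1}.
$$

In $I_{A,b}[R_\theta F]$, the summand $x_j^\theta$ of $R_\theta$ changes the exponent $a_j$ to $a_{j+1}$. For $j<m$ this makes two exponents equal, and the integral vanishes by antisymmetry. Hence $I_{A,b}[R_\theta F]=I_{A,c}[F]$. Taking $F=R_s$ and $F=1$ gives

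$$
\mu(A,c)=\frac{\mathbb E_m[R_sR_\theta]}{\mathbb E_m[R_\theta]}=M_m+K,\qquad K:=\frac{\operatorname{Cov}_m(R_s,R_\theta)}{M_m(\theta)}.
$$

Put $w=1+\varepsilon s/(b+c)$. Since $c-b=\theta$, we have $wf_c(b)=1-s/\theta$ and $wf_b(c)=1+s/\theta$. Multiplying (6) by $w$ gives

$$
w\,(M_{m+1}-M_{m-1})=2(M_m-M_{m-1})+\Bigl(1+\frac s\theta\Bigr)K.
$$

This is (2).

To prove (3), take $s=\theta$ and $p=(a_1,\dots,a_m)$ in (5). Then $f_{a_{j+1}}(a_j)=0$, so only the term $z=a_m$ survives. Its product telescopes:

$$
\prod_{i<m}f_{a_i}(a_m)=\prod_{i<m}\frac{m-i+1}{m-i}\left(\frac{a_m+a_i}{a_m+a_{i+1}}\right)^{\varepsilon}=m\left(\frac{a_1+a_m}{2a_m}\right)^{\varepsilon}.
$$

Finally, write $x=r\lambda$ with $r=R_1$ and $\sum_i\lambda_i=1$. The density (1) is a homogeneous function times $e^{-r}$. So $r$ is independent of $\lambda$ and has a gamma distribution, whose shape is its mean $d_m:=M_m(1)$. Since $R_s=r^s\sum_i\lambda_i^s$ and $\mathbb E\,r^{s+1}=(d_m+s)\,\mathbb E\,r^s$, we get $\mathbb E_m[R_sR_1]=(d_m+s)M_m(s)$. That is, $\operatorname{Cov}_m(R_s,R_1)=sM_m(s)$. The theorem is proved. ∎

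**Remark.** The integrals are analytic in $s$ for $\operatorname{Re}s>-a_1$, so the theorem holds on that half-plane. Formula (5) continues $M_m$ and $K=\mu(A,c)-\mu(A,b)$ meromorphically to all $s\in\mathbb C$, and (2) holds for these continuations.

## 3. The average entropies

For completeness we deduce the known entropy formulas, following the route of [1].

The vector $\lambda$ above is the spectrum of the random density matrix. Its entropy is $S=-\sum_i\lambda_i\ln\lambda_i$ and its purity is $P=\sum_i\lambda_i^2$. Let $\psi=\Gamma'/\Gamma$ and

$$
T_m=M_m'(1)=\mathbb E_m\Bigl[\sum_i x_i\ln x_i\Bigr].
$$

Since $\sum_i x_i\ln x_i=r\ln r-rS$ and $R_2=r^2P$, the independence of $r$ and $\lambda$ gives the standard conversions

$$
\mathbb E[S]=\psi(d_m+1)-\frac{T_m}{d_m},\qquad \mathbb E[P]=\frac{M_m(2)}{d_m(d_m+1)}. \tag{8}
$$

The initial values for all recurrences below come from $M_0=0$ and $M_1(s)=\Gamma(a_1+s)/\Gamma(a_1)$. Each recurrence has a nonzero leading coefficient, so it suffices to verify a proposed solution. We write $n=m+\alpha$ and keep $\alpha$ fixed as $m$ varies.

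### Entropy for HS and BH

Let $\theta=1$, and keep $b=a_m$ and $c=b+1$. By (3), $d_m=mb$ if $\varepsilon=0$, and $d_m=a_1+\dots+a_m$ if $\varepsilon=1$. The right side of (2) is $s(s+1)M_m/d_m$. Differentiating at $s=1$ gives

$$
\Bigl(1+\frac{\varepsilon}{b+c}\Bigr)T_{m+1}+\Bigl(1-\frac{\varepsilon}{b+c}\Bigr)T_{m-1}-\Bigl(2+\frac2{d_m}\Bigr)T_m=3-\varepsilon. \tag{9}
$$

We claim that

$$
T_m=d_m\,\psi(a_{m+1})+(1-\varepsilon)\binom m2 .
$$

This holds for $m=0,1$. Substitute it in (9), using $\psi(c+1)=\psi(c)+1/c$ and $\psi(b)=\psi(c)-1/b$. The multiples of $\psi(c)$ cancel, by (2) at $s=1$. What remains on the left is

$$
\begin{aligned}
(m+1)-\frac{(m-1)(b-1)}{b}+1-\frac{m-1}{b}&=3 &&(\varepsilon=0),\\
\frac{2(d_{m+1}-d_{m-1})}{b+c}&=2 &&(\varepsilon=1),
\end{aligned}
$$

as required. Now (8) gives

$$
\mathbb E_{\rm HS}[S]=\psi(mn+1)-\psi(n+1)-\frac{m-1}{2n},
$$

$$
\mathbb E_{\rm BH}[S]=\psi\Bigl(mn-\frac{m^2}2+1\Bigr)-\psi\Bigl(n+\frac12\Bigr).
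$$

The first formula was conjectured by Page [9] and proved by Foong and Kanno [10]. The second was conjectured by Sarkar and Kumar [11] and proved by Wei [12].

### Purity for HS and BH

At $s=2$, equation (HS) reads $\delta^2M_m=6M_m/(mn)$. It is solved by $M_m(2)=mn(m+n)$, whose second difference is $6(m+n)$.

With $Q_m=8nM_m(2)$, equation (BH) at $s=2$ reads $\delta^2Q_m=12Q_m/(n^2-\alpha^2)$. It is solved by $Q_m=(n^2-\alpha^2)(5n^2-\alpha^2+1)$, whose second difference is $12(5n^2-\alpha^2+1)$.

Both solutions have the correct values at $m=0,1$. By (8),

$$
\mathbb E_{\rm HS}[P]=\frac{m+n}{mn+1},\qquad
\mathbb E_{\rm BH}[P]=\frac{4n^2+2mn-m^2+1}{2n\,(2mn-m^2+2)}.
$$

### The Bogoliubov–Kubo–Mori ensemble

For $\alpha>-1$, this ensemble has density proportional to

$$
\prod_{i<j}(x_j-x_i)(\ln x_j-\ln x_i)\prod_i x_i^\alpha e^{-x_i}.
$$

For $0<\theta\le1$ we have $\ln x\le (x^\theta-1)/\theta\le x-1$, and the middle expression tends to $\ln x$ as $\theta\to0$. Rescale the weight (1), with $\varepsilon=0$, by $\theta^{-\binom m2}$. Dominated convergence then lets us pass to the limit $\theta\to0$ in (2). We have $M_m(\theta)\to m$ and

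$$
\frac1\theta\operatorname{Cov}_m(R_s,R_\theta)=\operatorname{Cov}_m\Bigl(R_s,\frac{R_\theta-m}{\theta}\Bigr)\longrightarrow\operatorname{Cov}_m\Bigl(R_s,\sum_i\ln x_i\Bigr)=\partial_\alpha M_m(s),
$$

where the limit refers to the new ensemble. Its moments therefore satisfy

$$
m\,\delta^2M_m=s\,\partial_\alpha M_m .
$$

The solution is

$$
M_m(s)=\sum_{k=0}^{m-1}\binom m{k+1}\frac{s^k}{k!}\,\partial_\alpha^k\,\frac{\Gamma(\alpha+1+s)}{\Gamma(\alpha+1)},
$$

because it has the correct initial values and $m\,\delta^2\binom m{k+1}=k\binom mk$.

At $s=1$ the gamma quotient equals $\alpha+1$, and its $s$-derivative equals $(\alpha+1)\psi(\alpha+1)+1$. Leibniz's rule gives $d_m=m\alpha+\binom{m+1}2$ and

$$
T_m=\binom{m+1}2+\sum_{k=0}^{m-1}\left[(\alpha+1)\binom m{k+1}+\binom m{k+2}\right]\frac{\psi^{(k)}(\alpha+1)}{k!}.
$$

The bracket equals $\binom m{k+1}\bigl(\alpha+\frac{m+1}{k+2}\bigr)$. The density is again a homogeneous function times $e^{-R_1}$, so (8) applies. This yields the entropy formula of Sohail and Wei [6], which is also that of [1, Corollary 3].
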